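\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Central limit theorems with arbitrary denominators]{Central limit theorems in inhomogeneous Diophantine approximation with arbitrary denominators}
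\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for weighted inhomogeneous approximation of $m\ge3$ linear forms in which the denominators run through an arbitrary set of integer vectors. The shift is also arbitrary and may change with the denominator. The rate of convergence is uniform in all these data, and we obtain an almost sure invariance principle and a law of the iterated logarithm. For almost every fixed shift, we also treat two forms with arbitrary denominators and a single form with polynomial denominators. The proof combines a martingale approximation with a bound for linear equations in an arbitrary set of integers, which rests on the GCD sum estimates of G\'al and of Bondarenko and Seip.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The central limit theorems of higher-dimensional Diophantine approximation have so far been deduced from the mixing of flows on spaces of lattices. This requires the admissible denominators to form a lattice, or a union of cosets of one. We show that for three or more linear forms the central limit theorem holds for \emph{every} set of denominators and \emph{every} sequence of shifts (Theorems~\ref{thm:clt} and~\ref{thm:asip}). In lower dimensions we obtain results for almost every shift (Theorem~\ref{thm:low}).

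\subsection{Diophantine approximation}
Fix $m,n\ge1$, weights $w_1,\dots,w_m>0$ with sum $1$, and $\vartheta\ge1$. We write $\|\cdot\|$ for the sup norm. The data of the problem are
\begin{itemize}
\item distinct \emph{denominators} $\bq_1,\bq_2,\ldots\in\Z^n\setminus\{0\}$, listed so that $\|\bq_1\|\le\|\bq_2\|\le\cdots$;
\item \emph{shifts} $\xi_1,\xi_2,\ldots\in\R^m$;
\item \emph{radii} $\psi_i(k)$ with $\vartheta^{-1}\le k^{w_i}\psi_i(k)\le\vartheta$.
\end{itemize}
For a matrix $\theta\in\mathrm M_{m\times n}([0,1])$ with rows $\theta_1,\dots,\theta_m$, consider the inequalities
\begin{equation}\label{eq:dio}
|\theta_i\cdot\bq_k+\xi_{k,i}+p_i|\le\psi_i(k),\qquad i=1,\dots,m,
\end{equation}
and the counting function
\[
\Delta_T(\theta):=\#\{(\bp,k):\ \bp\in\Z^m,\ 1\le k\le T,\ \eqref{eq:dio}\text{ holds}\}.
\]
With respect to Lebesgue measure $\bP$, its mean and variance are
\[
\Psi(T):=\sum_{k\le T}2^m\psi_1(k)\cdots\psi_m(k)\asymp\log T,\qquad \sigma_T^2:=\Var\Delta_T .
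\]
When the $\bq_k$ exhaust $\Z^n\setminus\{0\}$, we have $\|\bq_k\|\asymp k^{1/n}$, and \eqref{eq:dio} includes the usual weighted problem with radii $\vartheta_i\|\bq\|^{-nw_i}$.

The first order theory does not need all denominators to be present. Schmidt's almost sure asymptotic formula \cite{Sch} allows any fixed shift and polynomial denominators. The inhomogeneous Khintchine--Groshev theorem holds without monotonicity, and so for any set of denominators, when $mn\ge3$ \cite{AR}; see \cite{AHR} for recent work in dimension two.

Much less is known about the fluctuations, a problem discussed in the survey \cite{Ha}. The following results all concern the full set of denominators. For $m=n=1$ and zero shift, central limit theorems go back to LeVeque, Philipp \cite{Ph} and Fuchs \cite{Fu}. In higher dimensions, Dolgopyat, Fayad and Vinogradov \cite{DFV} treated equal weights with zero or generic shift, and Bj\"orklund and Gorodnik \cite{BG} treated general weights with zero shift. Aggarwal and Ghosh \cite{AG} added rational and random shifts, and Li \cite{Li} proved a weak invariance principle for random shifts. Most recently, Aggarwal, Das and Ghosh \cite{ADG} proved the central limit theorem for $m\ge2$ and every non-Liouville shift, and asked for a theorem valid for all shifts.

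Our main result imposes no condition on either the denominators or the shifts. Let $\mathcal N$ denote the standard normal distribution function.

\begin{theorem}\label{thm:clt}
There is an absolute constant $\delta>0$ with the following property. Let $m\ge3$. Then $(1-o(1))\Psi(T)\le\sigma_T^2\ll\log T$, and for large $T$
\[
\sup_{x\in\R}\left|\bP\left(\frac{\Delta_T-\Psi(T)}{\sigma_T}<x\right)-\mathcal N(x)\right|\ll(\log T)^{-\delta}.
\]
These estimates depend only on $m,n,\vartheta$ and the weights. Moreover, $\sigma_T^2\sim\Psi(T)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\xi_k=\xi$ for all $k$, and $\xi\notin\Q^m$;
\item[(b)] for each rational $c\ne1$, the equation $\bq_k=c\,\bq_l$ has finitely many solutions $(k,l)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:asip}
Let $m\ge3$. On an extension of the probability space there is a standard Brownian motion $W$ such that, almost surely,
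\[
\Delta_T-\Psi(T)=W(\sigma_T^2)+O\big((\log T)^{1/2-\delta}\big),
\]
with $\delta>0$ absolute. In particular, for almost every $\theta$ and for both signs,
\[
\limsup_{T\to\infty}\ \pm\frac{\Delta_T(\theta)-\Psi(T)}{\sqrt{2\sigma_T^2\log\log\sigma_T^2}}=1 .
\]
\end{theorem}

\begin{remark}
The theorems apply to the primes, to the squares, to lacunary sequences, and to any subset of these. To our knowledge, no central limit theorem for \eqref{eq:dio} was known for prime or for nonlinear polynomial denominators, in any dimension. By (a), for a fixed irrational shift even the limiting variance does not depend on the denominators. The special case of the full lattice answers the question of \cite{ADG} for $m\ge3$.
\end{remark}

\begin{remark}
The variance bound fails for $m=2$. Take $n=1$, $\xi_k=0$ and $\psi_i(k)=k^{-1/2}$. If $k\asymp l$ and $q_k/q_l=v/u$, the two inequalities hold together with probability $\gg k^{-1}\max(u,v)^{-2}$, and the sum of $\max(u,v)^{-2}$ over coprime pairs diverges. Let the denominators with $2^s\le k<2^{s+1}$ be a very large multiple of the $s$-th set in a F\o lner sequence of $\Q_{>0}^\times$. Then $\sigma_T^2/\log T\to\infty$.
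\end{remark}

\subsection{One and two linear forms}
A typical shift can take the place of the missing forms.

\begin{theorem}\label{thm:low}
Let $\xi_k=\xi$ for all $k$. Suppose that either
\begin{enumerate}
\item[(a)] $m=2$ and the denominators are arbitrary, or
\item[(b)] $m=n=1$ and $q_k=P(k)$ for large $k$, where $P\in\Z[x]$ has degree at least $2$.
\end{enumerate}
Then for almost every fixed $\xi\in\R^m$, the conclusions of Theorem~\ref{thm:asip} hold with $\Psi(T)$ in place of $\sigma_T^2$. In particular, $(\Delta_T-\Psi(T))/\sqrt{\Psi(T)}$ converges in law to $\mathcal N$.
\end{theorem}

For example, for almost every $\xi$, the number of $k\le T$ such that $k^2\theta+\xi$ is within $c/k$ of an integer is asymptotically normal, with mean and variance $2c\log T$. Our method does not reach prescribed shifts when $m\le2$. It therefore does not recover the case $m=2$ of \cite{ADG}, and it leaves the following open.

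\medskip
\textbf{Question}: Does the conclusion of Theorem~\ref{thm:low}(b) hold, with a suitable variance, for every shift?

\subsection*{Strategy of the proof}
We describe the case $m=3$, $n=1$ with equal weights. Let $X$ be the centred number of solutions with $k\asymp N$. Its Fourier series is essentially supported on the frequencies $q_kh$ with $h\in\Z^3$ and $\|h\|\asymp N^{1/3}$. These grow with $N$ even if the $q_k$ barely do. So $\Delta_T-\Psi(T)$ is close to a martingale with respect to the binary digits of $\theta$. This reduction is borrowed from the theory of lacunary series \cite{PS,AB}; martingales are also used, on the space of lattices, in \cite{DFV}.

As for lacunary series, the difficulty is to show that the quadratic variation is asymptotically constant. We must show that the low frequency part of $X^2$ averages out over the scales $N$. The frequencies of $X^2$ are the vectors $q_kh+q_lh'$. The terms with $h$ parallel to $h'$ can be grouped by direction. Different directions are pairwise independent, so these terms obey a law of large numbers.

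A remaining term can have low frequency only if $h$ and $h'$ make a small non-zero angle. The main new estimate, Proposition~\ref{prop:key}, shows that such terms are negligible in $L^2$ for every set of denominators. It requires counting the solutions of $\sum_{j\le4}q_{k_j}h_j=0$. Taking determinants with $h_4$ eliminates one denominator and leaves a three-term equation with one small coefficient. In Section~\ref{sec:three} we bound the number of such equations by a GCD sum. The loss of $e^{O(\sqrt{\log N})}$ in that sum is harmless, because typical pairs of scales are much further apart than this.

No moment beyond the fourth is needed. To allow unequal weights, we condition on the first $m-2$ rows of $\theta$ and use the Fourier expansion only in the two rows of smallest weight.

\section{Notation I}\label{sec:not1}
Until Section~\ref{sec:low} we assume $m\ge3$. We order the weights so that $w_1\ge\dots\ge w_m$. Implied constants may depend on $m,n,\vartheta$ and the weights. We write $e(x)=e^{2\pi ix}$.

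\subsection{Targets and scales}
Let $\theta'$ consist of the first $m-2$ rows of $\theta$, and $\theta''$ of the last two. For $x\in\T$, let $\chi_{k,i}(x)$ be the number of $p\in\Z$ with $|x+\xi_{k,i}+p|\le\psi_i(k)$. Put
\[
\chi_k(\theta):=\prod_{i\le m}\chi_{k,i}(\theta_i\cdot\bq_k)=\sum_{h\in\Z^m}\hat\chi_k(h)e(h\cdot\theta\bq_k),\qquad g_k(\theta'):=\prod_{i\le m-2}\chi_{k,i}(\theta_i\cdot\bq_k),
\]
where $\hat\chi_k(h)=\prod_i\hat\chi_{k,i}(h_i)$. Then $\Delta_T=\sum_{k\le T}\chi_k$. We have
\begin{equation}\label{eq:fourier}
|\hat\chi_{k,i}(z)|\ll\min(k^{-w_i},|z|^{-1}),\qquad\text{hence}\qquad\sum_{z\ne0}|\hat\chi_{k,i}(uz)|^2\ll\frac{k^{-w_i}}{|u|}
\end{equation}
for every integer $u\ne0$. To a \emph{scale} $s\ge0$ we attach
\[
I_s:=[2^s,2^{s+1})\cap\Z,\quad N:=2^s,\quad H_i:=N^{w_i},\quad U:=H_{m-1}H_m,\quad N':=N/U .
\]

\subsection{Heights and GCD sums}
For a non-zero integer vector $\ba$, let $\hgt(\ba):=\|\ba\|/\gcd(\ba)$. For non-zero $\bq,\bq'\in\Z^n$, put $\gamma(\bq,\bq'):=|uv|^{-1/2}$ if $u\bq=v\bq'$ with $u,v$ coprime, and $\gamma(\bq,\bq'):=0$ if the vectors are not parallel. For integers,
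\[
\gamma(a,a')=\frac{\gcd(a,a')}{\sqrt{|aa'|}}\ge\frac1{\hgt(a,a')}.
\]
The kernel $\gamma$ is positive semidefinite, since $\gcd(a,a')=\sum_{d\mid a,\,d\mid a'}\varphi(d)$.

Any finite subset of $\Z^n\setminus\{0\}$ is mapped injectively into $\Z\setminus\{0\}$ by some integral linear form. We call the image an \emph{integer model} of the set. Every linear relation among the vectors also holds in the model. Passing to a model and separating signs, we may state the results of G\'al \cite{Ga} and Bondarenko and Seip \cite{BS} as follows (the second in a weakened form).

\begin{theorem}\label{thm:gcd}
For any set $A$ of $M$ non-zero integer vectors,
\[
\sum_{a,a'\in A}\gamma(a,a')^2\ll M(\log\log 16M)^2,\qquad\sum_{a,a'\in A}\gamma(a,a')\ll Me^{C\sqrt{\log M}},
\]
with absolute constants.
\end{theorem}

\subsection{Relations}
For $\ba\in\Z^\nu\setminus\{0\}$ with $\nu\le4$, let $\cR_\ba(H)$ be the number of $\bp\in\Z^\nu$ with $\bp\cdot\ba=0$ and $\|\bp\|\le H$. The lattice of all relations $\bp$ has covolume $\asymp\hgt(\ba)$. Its successive minima $\lambda_1\le\dots\le\lambda_{\nu-1}$ satisfy
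\begin{equation}\label{eq:minima}
\prod_j\lambda_j\asymp\hgt(\ba),\qquad \cR_\ba(H)\ll\prod_j\max(1,H/\lambda_j).
\end{equation}
For $k\ge N$, the function $\chi_{k,i}$ is majorised by a trigonometric polynomial of degree at most $H_i$ with coefficients $O(1/H_i)$, namely a sum of $O(1)$ translated and rescaled Fej\'er kernels. So if $k_1,\dots,k_\nu\ge N$, and $a_j$ is the image of $\bq_{k_j}$ in an integer model, then
\begin{equation}\label{eq:major}
\E\prod_{j\le\nu}\chi_{k_j,i}(\theta_i\cdot\bq_{k_j})\ll H_i^{-\nu}\,\cR_\ba(H_i).
\end{equation}

\section{Three-term equations}\label{sec:three}
Let $A\subset\Z\setminus\{0\}$ be finite. For $0<\mu\le\lambda$, define
\[
\cS(\lambda,\mu):=\{(\bp,\ba)\in\Z^3\times A^3:\ \bp\cdot\ba=0,\ |p_1|,|p_2|\le\lambda,\ 0<|p_3|\le\mu\}.
\]
This set is empty if $\mu<1$. Let $G(\lambda)$ be the sum of $1/\hgt(a,a')$ over the pairs in $A^2$ of height at most $\lambda$, and put $G:=G(\infty)$. This section proves the following bounds, both of which are linear in $\mu$.

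\begin{proposition}\label{prop:three}
For $1\le\mu\le\lambda$,
\[
\text{\rm(i)}\ \ \#\cS(\lambda,\mu)\ll\lambda\mu\,|A|\,G(\lambda),\qquad\text{\rm(ii)}\ \sum_{(\bp,\ba)\in\cS(\lambda,\mu)}\frac1{\hgt(\ba)}\ll\lambda\mu\,G\log^2(2\lambda).
\]
Moreover, {\rm(iii)} $\sum_{\ba\in A^3}\hgt(\ba)^{-3}\ll\sum_{a,a'\in A}\hgt(a,a')^{-2}$.
\end{proposition}

\begin{proof}
(i) Fix $(p_3,a_3)$, in at most $2\mu|A|$ ways. There are $O(\lambda|A|)$ solutions with $p_1p_2=0$, and $|A|\le G(\lambda)$. Let $\rho(x)$ be the number of representations $x=pa$ with $0<|p|\le\lambda$ and $a\in A$. The number of remaining solutions is
\[
\sum_x\rho(x)\rho(-p_3a_3-x)\le\sum_x\rho(x)^2\le2\lambda G(\lambda).
\]

For (ii) and (iii), fix $(a_1,a_2)=g(t_1,t_2)$ with $t_1,t_2$ coprime, and let $t=\hgt(a_1,a_2)$. Write $a_3/g=b/c$ in lowest terms with $c\ge1$. Then $\hgt(\ba)=\max(ct,|b|)$. Since $\sum_{b,c}\max(ct,|b|)^{-3}\ll t^{-2}$, we obtain (iii).

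The equation $\bp\cdot\ba=0$ says that
\[
p_3=cf,\qquad p_1t_1+p_2t_2=-bf
\]
for some integer $f\ne0$. There are $O(\mu\log2\mu)$ pairs $(c,f)$; fix one. Then $(p_1,p_2)$ determines $b$, and hence $a_3$. It lies in the lattice defined by $f\mid p_1t_1+p_2t_2$, which has exactly $|f|$ points in each half-open square of side $|f|$. If $|b|\le2^jt$, then $(p_1,p_2)$ also lies in a strip of width $O(2^j|f|)$ and length $O(\lambda)$. As $|f|\le\lambda$, this strip is covered by $O(2^j\lambda/|f|)$ such squares, so it contains $O(2^j\lambda)$ admissible points. We always have $|b|\le2\lambda t$. Summing over $j\ge0$, the sum of $1/\max(t,|b|)$ over $(p_1,p_2)$ is $O(\lambda t^{-1}\log2\lambda)$. Summing over $(c,f)$ and $(a_1,a_2)$ gives (ii).
\end{proof}

\section{Second and third moments}\label{sec:moments}

\subsection{Estimate on the second moment}
\begin{proposition}\label{prop:L2}
For each $k$, let $\mathcal H_k\subset\Z^m\setminus\{0\}$ and $\chi_k^*:=\sum_{h\in\mathcal H_k}\hat\chi_k(h)e(h\cdot\theta\bq_k)$. Suppose that the sum of $|\hat\chi_k(h)|^2$ over those $h\in\mathcal H_k$ with no zero coordinate is $O(\e_k/k)$, where $0<\e_k\le1$. Then for every finite set $I$,
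\[
\Big\|\sum_{k\in I}\chi_k^*\Big\|_2^2\ll1+\sum_{k\in I}\frac{\e_k^{1/6}}k .
\]
\end{proposition}

By \eqref{eq:fourier}, the choice $\e_k=1$ is always allowed.

\begin{proof}
The functions $\chi_k^*$ and $\chi_l^*$ are orthogonal unless $u\bq_k=v\bq_l$ for some coprime $u,v$. In that case their common frequencies are given by $h=uz$, $h'=vz$ with $z\in\Z^m\setminus\{0\}$. Put $\gamma=\gamma(\bq_k,\bq_l)$. By \eqref{eq:fourier} and Cauchy--Schwarz, the $z$ with support $J\ne\emptyset$ contribute
\[
\ll\prod_{i\in J}\gamma\,(kl)^{-w_i/2}\prod_{i\notin J}(kl)^{-w_i}.
\]
The $z$ of full support also contribute $O(\sqrt{\e_k\e_l/kl})$, by the hypothesis. Hence
\begin{equation}\label{eq:cov}
|\langle\chi_k^*,\chi_l^*\rangle|\ll(kl)^{-1/2}\min(\sqrt{\e_k\e_l},\gamma^3)+\gamma\,(kl)^{-(1+w_m)/2}.
\end{equation}
By positive semidefiniteness and Theorem~\ref{thm:gcd}, the sum of the last term over all $k,l$ is
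\[
\ll\Big(\sum_s2^{-sw_m/2}e^{C\sqrt s}\Big)^2\ll1.
\]
The first term is at most $\gamma^{5/2}(\e_k^{1/6}/k+\e_l^{1/6}/l)$. It remains to note that for each $k$,
\[
\sum_l\gamma(\bq_k,\bq_l)^{5/2}\le\sum_{u,v\ne0}|uv|^{-5/4}\ll1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:var}
The assertions about $\sigma_T^2$ in Theorem~\ref{thm:clt} hold.
\end{lemma}

\begin{proof}
The upper bound is a case of Proposition~\ref{prop:L2}. Fix $M\ge1$. By \eqref{eq:cov}, the pairs with $\gamma<1/M$ contribute $O(1+M^{-1/2}\log T)$ to $\sigma_T^2$. Each $k$ belongs to $O_M(1)$ other pairs, and $\sum_k(\E\chi_k)^2\ll1$. Therefore
\[
\sigma_T^2=\sum_{k,l\le T,\ \gamma\ge1/M}\E\chi_k\chi_l+O(M^{-1/2}\log T)+O_M(1).
\]
The diagonal terms sum to $\Psi(T)+O(1)$ and the others are non-negative. This gives the lower bound. In cases (a) and (b), only finitely many off-diagonal terms are non-zero. This is clear for (b). For (a), suppose that $u\bq_k=v\bq_l$ with $k\ne l$, so that $u\ne v$. If $\chi_k\chi_l\not\equiv0$, then $(u-v)\xi$ is within $O_M(\min(k,l)^{-w_m})$ of $\Z^m$, and this bounds $\min(k,l)$.
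\end{proof}

We also need to control functions of $\theta'$. Suppose that $\br_1,\dots,\br_M\in\Z^n\setminus\{0\}$ are distinct, and that the functions $\phi_j$ on $\T^{m-2}$ satisfy $|\hat\phi_j(h)|\le\prod_{i\le m-2}\min(H_i^{-1},|h_i|^{-1})$. The computation leading to \eqref{eq:cov} bounds the covariance of $\phi_j(\theta'\br_j)$ and $\phi_l(\theta'\br_l)$ by $O(\gamma(\br_j,\br_l)/N')$. So
\begin{equation}\label{eq:frozen}
\Var\sum_{j\le M}\phi_j(\theta'\br_j)\ll Me^{C\sqrt{\log M}}/N'.
\end{equation}
In particular, $\bar X_s:=U^{-1}\sum_{k\in I_s}g_k$ has mean $O(1)$ and variance $O(e^{C\sqrt s}/U)$. Thus the event $\Omega^{(s)}:=\{\bar X_s\le\E\bar X_s+1\}$, which depends only on $\theta'$, has probability $1-O(2^{-w_ms})$.

\subsection{Estimate on the third moment}
\begin{proposition}\label{prop:L3}
Let $X_s:=\sum_{k\in I_s}\chi_k$. Then $\E[\one_{\Omega^{(s)}}X_s^3]\ll\log^2(s+2)$.
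\end{proposition}

\begin{proof}
Let $A$ be an integer model of $\{\bq_k:k\in I_s\}$, and expand $X_s^3$ as a sum over $\ba\in A^3$. Let $\lambda_1\le\lambda_2$ be as in \eqref{eq:minima}. For the triples with $\lambda_1>H_{m-1}$, we integrate over $\theta''$ using \eqref{eq:major}. Their total is then $O(\bar X_s^3)$, which is $O(1)$ on $\Omega^{(s)}$.

Now let $\lambda_1\le H_{m-1}$. By \eqref{eq:minima} and \eqref{eq:major}, such a triple has expectation $\ll N^{-3}\Phi(\lambda_1)\Phi(\lambda_2)$, where
\[
\Phi(\lambda):=\frac N{\prod_i\min(H_i,\lambda)},\qquad\text{so that}\qquad\Phi(\lambda_1)\le\frac N{\lambda_1^2}\Big(\frac1{\lambda_1}+\frac1{H_m}\Big).
\]
Below, $\lambda$ runs over the powers of two up to $2N$. Up to a permutation, a triple with $\lambda_1\le\lambda$ occurs in $\cS(\lambda,\lambda)$. There are three cases.
\begin{enumerate}
\item[1.] $\lambda_2\le H_m$. Then $\Phi(\lambda_1)\Phi(\lambda_2)\ll N^2\hgt(\ba)^{-3}$. By Proposition~\ref{prop:three}(iii), the contribution is $\ll N^{-1}\sum\hgt(a,a')^{-2}$.
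\item[2.] $H_m<\lambda_2\le H_1$. The factors $i=1,m-1,m$ give $\Phi(\lambda_2)\le N/(\lambda_2\lambda_1H_m)$. So $\Phi(\lambda_1)\Phi(\lambda_2)\ll N^2/(\lambda_1^2H_m\hgt(\ba))$. By Proposition~\ref{prop:three}(ii), the contribution is $\ll(s+1)^3G/(NH_m)$.
\item[3.] $\lambda_2>H_1$. Then $\Phi(\lambda_2)=1$. By Proposition~\ref{prop:three}(i), the contribution is
\[
\ll\frac1N\sum_\lambda G(\lambda)\Big(\frac1\lambda+\frac1{H_m}\Big)\ll\frac1N\sum_{a,a'}\hgt(a,a')^{-2}+\frac{(s+1)G}{NH_m}.
\]
\end{enumerate}
By Theorem~\ref{thm:gcd}, each contribution is $O(\log^2(s+2))$.
\end{proof}

\section{Notation II}\label{sec:not2}

\subsection{Blocks}
Put $\alpha:=1/20$. For $r\ge1$, let
\[
S_r:=\lfloor r^{1+\alpha}\rfloor,\qquad L=L_r:=r^\alpha,\qquad\Gamma_r:=\lceil\log^2(r+1)\rceil.
\]
The $r$-th \emph{block} consists of the $\asymp r^\alpha$ scales $S_r\le s<S_{r+1}$. Its \emph{core} consists of the scales $S_r+\Gamma_r\le s<S_{r+1}-\Gamma_r$. For the boundedly many $r$ with $2^{w_m\Gamma_r}\le4L^3$, we declare the core to be empty. With $s$ running over the block, put
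\[
B_r:=\sum_s(X_s-\E X_s),\qquad\Omega_r:=\bigcap_s\Omega^{(s)}.
\]
The symbol $\cE$ denotes a factor $e^{O(\sqrt{S_r})}$, which may change from one occurrence to the next. It absorbs powers of $L$, of $S_r$ and of $2^{S_{r+1}-S_r}$.

\subsection{Truncation}
For a scale $s$ in the core, let
\[
\cY_s:=\{y\in\Z^2:\ |y_1|\le LH_{m-1},\ \ H_m/L\le|y_2|\le LH_m,\ \ \gcd(y)\le L\}.
\]
For $k\in I_s$, put $c_k(y):=\hat\chi_{k,m-1}(y_1)\hat\chi_{k,m}(y_2)=O(1/U)$ and
\[
f_k:=g_k(\theta')\sum_{y\in\cY_s}c_k(y)e(y\cdot\theta''\bq_k).
\]
Let $Y_r$ be the sum of the real functions $f_k$ over the core. By \eqref{eq:fourier}, Proposition~\ref{prop:L2} applies to $\chi_k-\E\chi_k-f_k$ with $\e_k=1/L$; for the gcd condition, use $\sum_{u>L}u^{-2}\ll1/L$. Outside the core we take $\e_k=1$. Hence, for any finite set $J$,
\begin{equation}\label{eq:BY}
\Big\|\sum_{r\in J}(B_r-Y_r)\Big\|_2^2\ll\sum_{r\in J}r^{5\alpha/6},\qquad\|Y_r\|_2^2\ll r^\alpha .
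\end{equation}
For a rational line $\ell\subset\R^2$ through the origin, let $F_{r,\ell}$ be the part of $Y_r$ with $y\in\ell$. We split
\[
Y_r^2=D_r+Z_r,\qquad D_r:=\sum_\ell F_{r,\ell}^2 .
\]

\subsection{Filtration}
Let $Q_r:=\|\bq_{2^{S_r}}\|$. For $i=m-1,m$, let $M_{i,r}$ be the least power of two which is at least $2^{w_iS_r}Q_r$. Let $\cF_r$ be generated by $\theta'$ and by the dyadic intervals of length $1/M_{i,r}$ containing the entries of $\theta_i$, for $i=m-1,m$. For $r\le0$, put $\cF_r:=\sigma(\theta')$. These $\sigma$-algebras increase with $r$. Write $\nabla_rf:=\E[f|\cF_{r+1}]-\E[f|\cF_r]$.

The frequencies of $Y_r$ in the rows $i=m-1,m$ have norm at most $L2^{-w_m\Gamma_r}M_{i,r+1}$. In row $m$ they have norm at least $(2L)^{-1}2^{w_m\Gamma_r}M_{m,r}$. Applying Lemma~\ref{lem:grid} for each fixed $\theta'$, we get
\begin{equation}\label{eq:nabla}
\|Y_r-\nabla_rY_r\|_2\ll r^{-2}.
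\end{equation}

\section{Nearly parallel frequencies}\label{sec:key}
In this section $N,H_i,U,N'$ refer to the scale $S_r$. The function $Z_r$ is a sum of terms indexed by $(k,y,l,y')$ with $0<|\det(y,y')|\le\cE U$. The key estimate of the paper is the following.

\begin{proposition}\label{prop:key}
Let $0<\eta\le\cE$, and let $Z$ be the sum of any collection of terms of $Z_r$ with $|\det(y,y')|\le\eta U$. Then $\|Z\|_2^2\le\cE\eta$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $A$ be an integer model of the denominators in the block. By Theorem~\ref{thm:gcd}, both $|A|$ and $G$ are at most $\cE N$. Expanding $|Z|^2$ and integrating over $\theta''$, we get
\begin{equation}\label{eq:expand}
\|Z\|_2^2\ll U^{-4}\sum\E[g_{k_1}g_{k_2}g_{k_3}g_{k_4}].
\end{equation}
The sum is over $\ba\in A^4$, with $a_j$ the image of $\bq_{k_j}$, and over $y^{(1)},\dots,y^{(4)}\in\bigcup_s\cY_s$ such that
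\begin{equation}\label{eq:four}
\sum_{j\le4}a_jy^{(j)}=0,\qquad0<|\det(y^{(3)},y^{(4)})|\le\eta U .
\end{equation}

\emph{Eliminating one denominator.} Put $p_j:=\det(y^{(j)},y^{(4)})$ for $j\le3$, and $\ba':=(a_1,a_2,a_3)$. By \eqref{eq:four},
\[
(\bp,\ba')\in\cS:=\cS(\cE U,\eta U).
\]
Each element of $\cS$ comes from at most $\cE U$ terms of \eqref{eq:expand}. Indeed, there are at most $\cE U$ choices of $y^{(4)}$. Then $p_j$ determines $y^{(j)}$ up to a multiple of $y^{(4)}/\gcd(y^{(4)})$. The second coordinate of this vector has size at least $H_m/L^2$, so there are at most $\cE$ choices of $y^{(j)}$. Finally, \eqref{eq:four} determines $a_4$.

\emph{The remaining rows.} The rows of the $2\times4$ matrix $(y^{(1)},\dots,y^{(4)})$ are two independent relations of $\ba$. They have norm at most $\cE H_i$ for every $i\le m-2$. Let $\Lambda$ be the lattice of integer points in the plane which they span. Its covolume is at least the height of the vector of $2\times2$ minors of the matrix. Since $p_1,p_2,p_3$ are among these minors, the covolume is at least $\hgt(\bp)$.

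The relations of $\ba$ of norm at most $\cE H_i$ either all lie in $\Lambda$, or span a space of dimension three. In either case they span the relevant lattice over $\R$, so their number is bounded by a constant times volume over covolume. This gives
\[
\cR_\ba(H_i)\le\cE\Big(\frac{H_i^2}{\hgt(\bp)}+\frac{H_i^3}{\hgt(\ba)}\Big),\qquad i\le m-2 .
\]
Now use \eqref{eq:major}, the inequality $\hgt(\ba)\ge\hgt(\ba')$, and $m-2\ge1$. We obtain
\begin{equation}\label{eq:twosums}
\|Z\|_2^2\le\frac{\cE U}{N^4}\sum_{(\bp,\ba')\in\cS}\Big(\frac{N'^2}{\hgt(\bp)}+\frac{N'^3}{\hgt(\ba')}\Big).
\end{equation}

\emph{Counting.} By Proposition~\ref{prop:three}(ii), $\sum_\cS1/\hgt(\ba')\le\cE\eta U^2N$. For the other sum, fix $d=\gcd(\bp)$ and a power of two $\lambda$ with $\lambda/2<\hgt(\bp)\le\lambda$. Then $(\bp/d,\ba')$ lies in $\cS(\lambda,\min(\lambda,\eta U/d))$. By Proposition~\ref{prop:three}(i), this set has at most $\cE\lambda\eta UN^2/d$ elements. Summing over $d,\lambda\le\cE U$, we find $\sum_\cS1/\hgt(\bp)\le\cE\eta UN^2$. Since $UN'=N$, both parts of \eqref{eq:twosums} are at most $\cE\eta$. \qed

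\subsection{Estimate on $Z_r$}
\begin{lemma}\label{lem:Z}
For $j<r$, we have $\|\E[Z_r|\cF_j]\|_2\le\cE\,2^{-w_m(r-j)/8}$.
\end{lemma}

\begin{proof}
The term $(k,y,l,y')$ has frequencies $\kappa_1=y_1\bq_k+y_1'\bq_l$ and $\kappa_2=y_2\bq_k+y_2'\bq_l$ in the last two rows. They satisfy
\[
\det(y,y')\,\bq_k=y_2'\kappa_1-y_1'\kappa_2 .
\]
In particular they are not both zero, which settles the case $j\le0$.

For $j\ge1$, put $\eta=2^{-w_m(r-j)/2}$. Let $Z$ be the sum of the terms with $\|\kappa_1\|\le\eta H_{m-1}Q_r$ and $\|\kappa_2\|\le\eta H_mQ_r$. As $\|\bq_k\|\ge Q_r$, these terms have $|\det(y,y')|\le\cE\eta U$. Proposition~\ref{prop:key} gives, with room to spare,
\[
\|Z\|_2^2\le\cE\eta^{1/2},\qquad\|Z_r-Z\|_2^2\le\cE.
\]
Finally, $\eta H_iQ_r\ge M_{i,j}/(2\eta)$ for $i=m-1,m$. So Lemma~\ref{lem:grid}(ii) gives $\|\E[Z_r-Z|\cF_j]\|_2^2\le\cE\eta$.
\end{proof}

\subsection{Estimate on $D_r$}
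\begin{lemma}\label{lem:D}
We have $\E[\one_{\Omega_r^c}Y_r^2]\ll r^{-2}$. There are mutually orthogonal functions $D_r^0$ with
\[
\|D_r^0\|_2^2\ll r^{5\alpha},\qquad\|D_r-\E Y_r^2-D_r^0\|_1\ll r^{-2}.
\]
\end{lemma}

\begin{proof}
Put $V:=\E[D_r|\theta']=\E[Y_r^2|\theta']$. This is a sum of products $g_kg_l$ with coefficients $O(1/U)$. Because of the gcd condition in $\cY_s$, only pairs with $\bq_k=v\br$, $\bq_l=u\br$ and $|u|,|v|\le L$ occur. For fixed $(u,v)$ the vectors $\br$ are distinct. Also $g_kg_l=\phi(\theta'\br)$, where $\phi(x)=\prod_i\chi_{k,i}(vx_i)\chi_{l,i}(ux_i)$. The $i$-th factor of $\phi$ has integral $O(1/H_i)$ and total variation $O(L)$. So \eqref{eq:frozen} gives $\Var V\le\cE/U$. Together with the bound for $\bP(\Omega_r^c)$, this shows that $\|V-\E V\|_1$ and $\E[\one_{\Omega_r^c}V]$ are $O(r^{-2})$. The first and last assertions follow, with
\[
D_r^0:=\one_{\Omega_r}(D_r-V).
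\]

Now fix $\theta'\in\Omega_r$. Then $F_{r,\ell}$ is a function of $z_1\theta_{m-1}+z_2\theta_m$, where $z$ is a primitive vector on $\ell$. Functions belonging to different lines are therefore pairwise independent. A line meeting $\cY_s$ has $2^{w_ms}/L^2\le|z_2|\le2^{w_ms}L$. By the definition of the core, no line occurs in two different blocks. Hence the $D_r^0$ are orthogonal.

A line contains at most $2L$ points of $\cY_s$, so $|F_{r,\ell}|\ll L\sum_s\bar X_s\ll r^{2\alpha}$. Therefore
\[
\|D_r^0\|_2^2\le\sum_\ell\E[\one_{\Omega_r}F_{r,\ell}^4]\ll r^{4\alpha}\,\E Y_r^2\ll r^{5\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:clt} and~\ref{thm:asip}}\label{sec:proof}
We use two standard facts about a martingale difference sequence $(x_r)$. The first is the von Bahr--Esseen inequality \cite{vBE},
\[
\E\Big|\sum x_r\Big|^{3/2}\le2\sum\E|x_r|^{3/2}.
\]
The second is the Skorokhod embedding \cite[Thm.~A.1]{HH}. If $x_r\in L^3$, then an extension of the space carries a Brownian motion $W$ and stopping times $\tau_1+\dots+\tau_r$, with $\tau_r\ge0$, such that
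\[
W(\tau_1+\dots+\tau_r)=x_1+\dots+x_r,\qquad\E\tau_r^{3/2}\ll\E|x_r|^3,
\]
and $(\tau_r-x_r^2)$ is a martingale difference sequence.

\subsection{Reduction to a martingale}
Put $d_r:=\one_{\Omega_r}\nabla_rB_r$. Since $\Omega_r\in\cF_0$, these are martingale differences.

\begin{proposition}\label{prop:mart}
For every finite set $J$ and all $r,R\ge1$,
\begin{enumerate}
\item[(A)] $\big\|\sum_{r\in J}(B_r-d_r)\big\|_2^2\ll\sum_{r\in J}r^{5\alpha/6}$;
\item[(B)] $\|d_r\|_2^2\ll r^\alpha$ and $\|d_r\|_3\ll r^\alpha\log(r+1)$;
\item[(C)] $\big\|\sum_{r<R}(d_r^2-\E d_r^2)\big\|_1\ll R^{1+11\alpha/12}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions
\[
\nabla_rY_r-d_r=\one_{\Omega_r}\nabla_r(Y_r-B_r)+\one_{\Omega_r^c}\nabla_rY_r
\]
are martingale differences, and hence orthogonal. By \eqref{eq:BY} and Lemma~\ref{lem:D}, their squared norms are $O(r^{5\alpha/6})$. With \eqref{eq:BY} and \eqref{eq:nabla}, this gives (A), the first part of (B), and
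\begin{equation}\label{eq:dY}
\|d_r-Y_r\|_2^2\ll r^{5\alpha/6},\qquad\|d_r^2-Y_r^2\|_1\ll r^{11\alpha/12}.
\end{equation}
The second part of (B) follows from Proposition~\ref{prop:L3}.

For (C), put $K=\lceil R^{2/3}\rceil$ and $\E_r=\E[\,\cdot\,|\cF_{r-K}]$. We decompose
\[
d_r^2-\E Y_r^2=(d_r^2-\E_rd_r^2)+\E_r(d_r^2-Y_r^2)+\E_rZ_r+\E_r(D_r-\E Y_r^2),
\]
and sum each term over $r<R$.

The first term is a martingale difference sequence along each residue class modulo $K+1$. By (B) and the von Bahr--Esseen inequality, its sum has $L^{3/2}$ norm
\[
\ll K(R/K)^{2/3}R^{2\alpha}\log^2(R+1)\ll R.
\]
The second term contributes $O(R^{1+11\alpha/12})$, by \eqref{eq:dY}. The third contributes $O(1)$, by Lemma~\ref{lem:Z}, since $\sqrt{S_R}\le R^{21/40}$.

In the fourth term we may replace $D_r-\E Y_r^2$ by $D_r^0$, at a total cost of $O(1)$. For $r<r'$ we have $\langle\E_rD_r^0,\E_{r'}D_{r'}^0\rangle=\langle\E_rD_r^0,D_{r'}^0\rangle$. So by orthogonality,
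\[
\Big\|\sum_{r<R}\E_rD_r^0\Big\|_2^2\le\sum_{r<R}\|D_r^0\|_2^2+2\sum_{r<R}\|D_r^0\|_2\Big\|\sum_{r<r'<R}D_{r'}^0\Big\|_2\ll R^{3/2+5\alpha}\le R^2 .
\]
Finally, \eqref{eq:dY} allows us to replace $\E Y_r^2$ by $\E d_r^2$.
\end{proof}

Given $T\ge2$, define $R$ by $2^{S_R}\le T<2^{S_{R+1}}$. Then $\sigma_T^2\asymp\log T\asymp R^{1+\alpha}$ for large $T$, by Lemma~\ref{lem:var}. Using (A), and Proposition~\ref{prop:L2} for the incomplete block, we get
\begin{equation}\label{eq:L2final}
\Big\|\Delta_T-\Psi(T)-\sum_{r<R}d_r\Big\|_2\ll R^{1/2+5\alpha/12},\qquad\sum_{r<R}\E d_r^2=\sigma_T^2+O(R^{1+11\alpha/12}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:clt}}
Embed $(d_r)$ in a Brownian motion $W$, and put $\tau=\sum_{r<R}\tau_r$. By (B) and the von Bahr--Esseen inequality, $\|\tau-\sum_{r<R}d_r^2\|_{3/2}\ll R$. Hence (C) and \eqref{eq:L2final} give
\[
\E|W(\tau)-W(\sigma_T^2)|^2=\E|\tau-\sigma_T^2|\ll R^{1+11\alpha/12}.
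\]
Thus $(\Delta_T-\Psi(T))/\sigma_T$ is within $O(R^{-\alpha/24})$ of a standard normal variable in $L^2$. By Chebyshev's inequality, the two distribution functions differ by $O(R^{-\alpha/36})$. Together with Lemma~\ref{lem:var}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:asip}}\label{sub:asip}
By (B),
\begin{equation}\label{eq:as1}
\sum_rr^{-5/4}\,\E|d_r|^3<\infty .
\end{equation}
In particular, $d_r=O(r^{5/12})$ almost surely. By (A), the Rademacher--Menshov maximal inequality and the Borel--Cantelli lemma, almost surely $\sum_{r<R}(B_r-d_r)=O(R^{1/2+5\alpha/12}\log^2R)$. Since $\chi_k\ge0$, the incomplete block contributes at most $|B_R|+O(R^\alpha)$ to $|\Delta_T-\Psi(T)|$. So almost surely
\begin{equation}\label{eq:as2}
\Delta_T-\Psi(T)=\sum_{r<R}d_r+O(R^{1/2+5\alpha/12}\log^2R).
\end{equation}
The sum in (C) exceeds $R^{1+23\alpha/24}$ in modulus with probability $O(R^{-\alpha/24})$. This is summable along the sequence $R=j^{48/\alpha}$. We interpolate between these values by monotonicity, using $\E d_r^2\ll r^\alpha$. With \eqref{eq:L2final}, it follows that almost surely
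\begin{equation}\label{eq:as3}
\sum_{r<R}d_r^2=\sigma_T^2+O(R^{1+47\alpha/48}).
\end{equation}

The rest of the proof uses only \eqref{eq:as1}--\eqref{eq:as3}. Embed $(d_r)$ in a Brownian motion $W$. By \eqref{eq:as1}, the martingale $\sum r^{-5/6}(\tau_r-d_r^2)$ is bounded in $L^{3/2}$, and so converges. By Kronecker's lemma, \eqref{eq:as3} also holds for $\sum_{r<R}\tau_r$. The standard bound for Brownian increments now gives, almost surely,
\[
\sum_{r<R}d_r=W(\sigma_T^2)+O(R^{1/2+47\alpha/96}\log R).
\]
With \eqref{eq:as2}, this is the invariance principle. The law of the iterated logarithm follows from that for $W$, since $\sigma_{T+1}^2-\sigma_T^2\to0$. \qed

\section{Proof of Theorem~\ref{thm:low}}\label{sec:low}
\subsection{Reduction to a random shift}
In case (b) we may change the sign of $\theta$, discard finitely many terms and shift the index. So we assume that $q_k=P(k)$ for all $k$, with $P$ and $P'$ positive on $[1,\infty)$.

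Let $\xi$ be uniform on $\T^m$ and independent of $\theta$. This is the problem with zero shift for the matrix $(\theta,\xi)$ and the vectors $(\bq_k,1)$. No two of these vectors are parallel, so the variables $\theta\bq_k+\xi$ are pairwise independent. Thus $\sigma_T^2=\Psi(T)+O(1)$ on the joint space.

We repeat Section~\ref{sec:not2} with $g_k=1$, with $\Omega_r$ the whole space, and with the characters $e(y\cdot(\theta\bq_k+\xi))$. In the definition of $\cF_r$, the variable $\xi$ replaces $\theta'$. For $m=1$ we take $\cY_s=\{y\in\Z:2^s/L\le|y|\le2^sL\}$. Then \eqref{eq:BY} holds by Parseval's identity, and \eqref{eq:nabla} holds as before.

It suffices to prove Proposition~\ref{prop:mart} on the joint space. Indeed, \eqref{eq:as1}--\eqref{eq:as3} then hold there. By Fubini's theorem they hold, with $\Psi(T)$ in place of $\sigma_T^2$, for almost every fixed $\xi$. For such $\xi$, the $d_r$ are martingale differences in $\theta$, so the last paragraph of \S\ref{sub:asip} applies. It remains to supply the analogues of Proposition~\ref{prop:L3} and of Lemmas~\ref{lem:Z} and~\ref{lem:D}.

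\subsection{The third moment}
Triples with a repeated index contribute $O(1)$ to $\E X_s^3$. For three distinct indices, work in an integer model. A relation must now satisfy both $\bp\cdot\ba=0$ and $p_1+p_2+p_3=0$. So the relations are the multiples of one vector, of norm at least $t:=\hgt(a_2-a_1,a_3-a_1)$. As in \eqref{eq:major}, the triple contributes
\[
\ll N^{-3}\prod_{i\le m}(1+H_i/t).
\]
If $m=2$, we apply Theorem~\ref{thm:gcd} to the non-zero elements of each set $A-a_1$. The total is $\ll1+e^{C\sqrt s}/H_2+\log^2(s+2)$. If $m=1$, the total is $O(1)$, by Lemma~\ref{lem:poly}.

\subsection{The case $m=2$}
Functions belonging to different lines are now pairwise independent without conditioning. So Lemma~\ref{lem:D} holds with $D_r^0=D_r-\E D_r$.

The first step in the proof of Proposition~\ref{prop:key} bounds $\|Z\|_2^2$ by $\cE N^{-3}$ times the number of $(\bp,\ba')\in\cS(\cE N,\eta N)$ with $p_1+p_2+p_3=0$. These satisfy
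\[
p_2(a_2-a_1)+p_3(a_3-a_1)=0.
\]
If $a_3=a_1$, then $p_2=0$ or $a_2=a_1$, which gives at most $\cE\eta N^3$ solutions. Otherwise $a_2\ne a_1$, and the number of pairs $(p_2,p_3)$ is at most $\cE\eta^{1/2}N\gamma(a_2-a_1,a_3-a_1)$. By Theorem~\ref{thm:gcd}, $\|Z\|_2^2\le\cE\eta^{1/2}$. This is all that was used in the proof of Lemma~\ref{lem:Z}.

\subsection{The case $m=1$}
The proofs of (A), (B) and \eqref{eq:dY} are unchanged. For (C) we use a different filtration. Adjoin an independent uniform point $\zeta\in\T^2$. Let $\cF_r^*$ be generated by $\zeta$ and by the cell containing $(\theta,\xi)-\zeta$ in the dyadic grid with sides $1/M_{1,r}$ and $2^{-S_r}$. For $r\le0$, let $\cF_r^*$ be trivial.

Put $d_r^*=\E[d_r|\cF_{r+1}^*]$. It satisfies (B) and, by Lemma~\ref{lem:grid}(i), also \eqref{eq:dY}. So it is enough to run the proof of (C) for $d_r^*$ and $\cF_r^*$. We do so with
\[
D_r:=\sum_kf_k^2,\qquad Z_r:=\sum_{k\ne l}f_kf_l .
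\]
The $f_k$ are pairwise independent and $|f_k|\ll L$. Hence Lemma~\ref{lem:D} holds with $D_r^0=D_r-\E D_r$.

Since $\E Z_r=0$, it remains to bound $\|\E[Z_r|\cF^*_{r-K}]\|_1$ for $r>K$. Let $N=2^{S_r}$ and $\eta=2^{-K/2}$. By independence and the $L^1$ bound for the Dirichlet kernel, $\|f_kf_l\|_1\le\cE N^{-2}$. So the pairs with $|k-l|\le\eta N$ contribute at most $\cE\eta$.

For the other pairs, $|q_k-q_l|\gg\eta Q_r$. Every frequency $(\kappa,\kappa')=(yq_k+y'q_l,\,y+y')$ of $f_kf_l$ then satisfies
\[
|\kappa-q_l\kappa'|=|y|\,|q_k-q_l|\ge\eta NQ_r/\cE.
\]
As $q_l\le\cE Q_r$, either $|\kappa|\ge\eta NQ_r/\cE$ or $|\kappa'|\ge\eta N/\cE$. Thus Lemma~\ref{lem:grid}(iii) applies to $f_kf_l$ with $\Lambda=1/(\cE\eta)$. Altogether, $\|\E[Z_r|\cF^*_{r-K}]\|_1\le\cE2^{-K/4}$, which suffices. This completes the proof of Theorem~\ref{thm:low}. \qed

\appendix
\section{Auxiliary bounds and estimates}

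\begin{lemma}\label{lem:grid}
Let $\cF$ be generated by a grid of boxes in $\T^d$ with sides $1/M_1,\dots,1/M_d$, where the $M_j$ are positive integers. Let $f\in L^2(\T^d)$ and $\Lambda>0$.
\begin{enumerate}
\item[(i)] If every frequency $\kappa$ of $f$ has $|\kappa_j|\le M_j/\Lambda$ for all $j$, then $\|f-\E[f|\cF]\|_2\ll\Lambda^{-1}\|f\|_2$.
\item[(ii)] If every frequency has $|\kappa_j|\ge\Lambda M_j$ for some $j$, then $\|\E[f|\cF]\|_2\ll\Lambda^{-1/2}\|f\|_2$.
\item[(iii)] Under the hypothesis of {\rm(ii)}, the average of $\|\E[f|\cF]\|_1$ over all translates of the grid is $O(\Lambda^{-1/2}\|f\|_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\Lambda\ge2$. Part (i) is the Poincar\'e inequality on each box.

For (ii), let $g=\E[f|\cF]$. Then $|\hat g(\kappa)|^2$ is an $(M_1,\dots,M_d)$-periodic function multiplied by $\prod_j\omega(\kappa_j/M_j)$, where $\omega(x)=(\sin\pi x/\pi x)^2$. The sum of $\omega$ over any coset of $\Z$ equals $1$, and the terms with $|x|\ge\Lambda$ contribute $O(1/\Lambda)$. Hence $\|g\|_2^2=\langle f,g\rangle\ll\Lambda^{-1/2}\|f\|_2\|g\|_2$.

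The average in (iii) equals $\|f*b\|_1$, where $b$ is the normalised indicator function of a box. Let $\phi$ be the product of the Fej\'er kernels of degrees $\lceil\Lambda M_j\rceil-1$. Then $f*\phi=0$, so $\|f*b\|_1\le\|f\|_1\|b-b*\phi\|_1$. Finally,
\[
\|b-b*\phi\|_1\ll\sum_j\int\min(1,M_j|x_j|)\,\phi(x)\,dx\ll\frac{\log\Lambda}\Lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
Let $P\in\Z[x]$ have degree $D\ge2$, with $P'>0$ on $[1,\infty)$. For distinct integers $k_1,k_2,k_3\in[N,2N)$, put $x=P(k_2)-P(k_1)$ and $y=P(k_3)-P(k_1)$. Then the sum of $1/\hgt(x,y)$ over all such triples is $O_P(N^2)$.
\end{lemma}

\begin{proof}
Let $M(\lambda)$ be the number of triples with $\hgt(x,y)\le\lambda$. We show that
\[
M(\lambda)\ll_{P,\e}N^\e\min(\lambda^2N^{3/2},\ \lambda^{1/D}N^2).
\]
The lemma follows by summing $M(\lambda)/\lambda$ over powers of two, using the first bound for $\lambda\le N^{1/4}$.

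For the first bound, fix $k_1$ and coprime $u,v$ with $vy=ux$ and $|u|,|v|\le\lambda$. Here $uv\ne0$ and $u\ne v$. The point $(k_2,k_3)$ lies on the curve
\[
vP(k_3)-uP(k_2)=(v-u)P(k_1).
\]
By the theorem of Bombieri and Pila \cite{BP}, each absolutely irreducible component of degree at least $2$ has $O_{D,\e}(N^{1/2+\e})$ integer points in a square of side $N$. A linear component has the form $k_3=ak_2+b$. Comparing coefficients gives $va^D=u$, and then determines $b$ and $P(k_1)$. So linear components occur for at most $D$ values of $k_1$, and they contribute $O(N)$ triples for each $(u,v)$.

For the second bound, fix $k_1,k_2$ and the divisor $g=\gcd(x,y)$ of $x$, in $O(N^{2+\e})$ ways. Since $|k_3-k_1|^D\ll|y|\le\lambda g$, the integer $k_3$ lies in an interval of length $O((\lambda g)^{1/D})$. Let $c$ be the leading coefficient of $P$, and let $p^j$ exactly divide $g$. Since $g\mid y$, some root $\beta\in\overline{\Q}_p$ of $P-P(k_1)$ satisfies $v_p(k_3-\beta)\ge(j-v_p(c))/D$. Hence $k_3$ lies in one of at most $\prod_{p\mid g}D\ll N^\e$ progressions, each of modulus at least $(g/c)^{1/D}$. Each progression contains $O(\lambda^{1/D})$ admissible values of $k_3$.
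\end{proof}

\end{document}
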